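\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Improved lower and upper bounds for $r$-identifying codes in the hexagonal grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is an $r$-identifying code if the balls of radius $r$ meet $C$ in non-empty and pairwise different sets. In the hexagonal grid, the smallest density $D_r$ of such a code is known only for $r=2$, where it equals $4/19$ by a theorem of Junnila and Laihonen. For large $r$, the best known bounds are about $2/(5r)$ and $5/(6r)$. We prove that $D_r\ge 5/(11r+6)$, which improves the lower bound for every $r\ge3$. We also construct codes of density $(2/3+o(1))/r$ for all $r$, and of density $(3/5+o(1))/r$ for $r\equiv2\pmod5$. The constant $3/5$ is shown to be optimal among codes with two independent periods of length $o(r)$.
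\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with the shortest path distance $d$, and let $r$ be a positive integer. Two vertices \emph{$r$-cover} each other if their distance is at most $r$, and $B_r(u)$ is the set of vertices $r$-covered by $u$. A \emph{code} is a non-empty set $C\subseteq V$, whose members are the \emph{codewords}. We write $I_r(u)=B_r(u)\cap C$, and call $u$ and $v$ \emph{$r$-separated} if $I_r(u)\ne I_r(v)$. Karpovsky, Chakrabarty and Levitin \cite{kcl} introduced the following notion.

\begin{definition}
A code is \emph{$r$-identifying} if every vertex is $r$-covered by a codeword and any two distinct vertices are $r$-separated.
\end{definition}

Our graph is the hexagonal grid $G_H$. Drawn as a brick wall, it has the vertex set $\Z^2$, and its edges join each $(i,j)$ with $i+j$ even to $(i-1,j)$, $(i+1,j)$ and $(i,j+1)$. With $Q_n=\{-n,\dots,n\}^2$, the \emph{density} of a code is
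\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]
Let $D_r$ be the infimum of the densities of the $r$-identifying codes in $G_H$.

For $r=1$, the current bounds are $23/55\le D_1\le 53/126$ (see Stolee \cite{stolee}, and Salo and T\"orm\"a \cite{st}). For $r=2$, Charon \emph{et al.} \cite{chl} found a code of density $4/19$. Martin and Stanton \cite{ms} proved $D_2\ge1/5$, and Junnila and Laihonen \cite{jl} settled this case by showing that $D_2=4/19$.

For larger radii, Charon \emph{et al.} \cite{chhl} proved that $D_r\ge2/(5r+3)$ for even $r$ and $D_r\ge2/(5r+2)$ for odd $r$, and gave codes of density about $8/(9r)$. Stanton \cite{stanton} lowered the upper bound to about $5/(6r)$; the bound $D_3\ge3/25$ is also reported there. To our knowledge, these are still the best general bounds (see the survey \cite{hjl}).

In this paper, we improve both of them. We prove the following.
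\begin{itemize}
\item $D_r\ge 5/(11r+6)$ for even $r$, and $D_r\ge5/(11r+5)$ for odd $r$ (Theorem~\ref{ThmLower}). This is better than the previous bound for every $r\ge3$. For instance, $D_3\ge5/38$ and $D_4\ge1/10$.
\item $D_r\le 2/(3r)+O(r^{-2})$ for all $r$, and $D_r\le3/(5r)+O(r^{-4/3})$ for $r\equiv2\pmod5$ (Theorem~\ref{ThmUpper}).
\item Codes with two independent periods of length $o(r)$ have density at least $(3/5-o(1))/r$, and this is sharp for $r\equiv2\pmod5$ (Theorem~\ref{ThmShort}).
\end{itemize}
The asymptotic ratio of the upper bound to the lower bound thus drops from $25/12$ to $22/15$, and to $33/25$ when $r\equiv2\pmod5$. We do not determine the asymptotics of $D_r$ itself: our matching lower bound needs the assumption on the periods.

Section~\ref{SecBasics} introduces coordinates and an additive criterion for identification. The lower bound is proved in Section~\ref{SecLower} and the upper bounds in Section~\ref{SecUpper}. Section~\ref{SecShort} treats codes with short periods.

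\section{Basics}\label{SecBasics}

We replace the vertex $(i,j)$ by the triple $(i-j,\,-i-j,\,2j-\epsilon)$, where $\epsilon\in\{0,1\}$ is the parity of $i+j$. The vertices are then the triples of even integers with sum $0$ (the \emph{even} vertices) and the triples of odd integers with sum $-1$ (the \emph{odd} vertices). The neighbours of an even vertex are obtained by adding $1$ to one coordinate and subtracting $1$ from the other two.

Put $\Lambda=\{\ba\in\Z^3\mid a_1+a_2+a_3=0\}$. The translations of $G_H$ are given by the vectors of $2\Lambda$, and there are $2n^2$ classes of vertices modulo $2n\Lambda$. A \emph{period} of a code $C$ is a vector $\bt\in2\Lambda$ with $C+\bt=C$.

\begin{lemma}\label{LemDist}
For all vertices $\bu$ and $\bv$, we have $d(\bu,\bv)=\max_i|u_i-v_i|$.
\end{lemma}
\begin{proof}
Denote the maximum by $M$. An edge changes each coordinate by one, so $d(\bu,\bv)\ge M$. For the converse, it suffices to find, when $M\ge1$, a neighbour of $\bu$ for which the maximum is smaller. Using translations and the automorphism $\bu\mapsto(1,-1,-1)-\bu$, we may take $\bu=(0,0,0)$. By symmetry, let $v_1$ be the largest coordinate of $\bv$; it is positive. If $v_2=M$, then $v_3\le-2M$, which is impossible. Hence $v_2\le M-2$ by parity, and likewise $v_3\le M-2$. The neighbour $(1,-1,-1)$ is therefore as required.
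\end{proof}

Given a code $C$, let $X_i$ be the set of the $i$th coordinates of its codewords, and put
\begin{equation}\label{EqW}
W_i=W_i(C)=\{w\in\Z\mid w-r\notin X_i\text{ and }w+r+1\notin X_i\}.
\end{equation}
Thus $w\in W_i$ means that $X_i\cap[w-r,w+r]$ does not change when $w$ is increased by one. For suitably periodic codes, identification can be verified from these three sets alone.

\begin{lemma}\label{LemCriterion}
Let $1\le n\le\lceil r/2\rceil$, and let $C$ be a code with $C+2n\Lambda=C$. Assume that
\begin{itemize}
\item[\rm(a)] no $W_i$ contains two consecutive integers, and
\item[\rm(b)] there are no $w_i\in W_i$ $(i=1,2,3)$ with $w_1+w_2+w_3=-2$ such that exactly one $w_i$ is even.
\end{itemize}
Then $C$ is $r$-identifying.
\end{lemma}
\begin{proof}
We first show that, for every vertex $\bu$,
\begin{equation}\label{EqProj}
\{c_i\mid\bc\in I_r(\bu)\}=X_i\cap[u_i-r,u_i+r].
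\end{equation}
One inclusion follows from Lemma~\ref{LemDist}. For the other, let $i=1$ and let $\bc\in C$ satisfy $|u_1-c_1|\le r$. The coordinates of $\bu-\bc=(y_1,y_2,y_3)$ have a common parity, and their sum is $0$ if they are even and $\pm1$ if they are odd. Let $\rho\in\{r-1,r\}$ have this parity. Then $s=y_2+y_3$ is even and $|s|/2\le\lceil\rho/2\rceil$. The integers $y\equiv\rho\pmod2$ with $|y|\le\rho$ and $|s-y|\le\rho$ form a progression with difference $2$, whose number of terms is
\[
\rho+1-|s|/2\ge\lfloor\rho/2\rfloor+1\ge\lceil r/2\rceil\ge n.
\]
One of them is congruent to $y_2$ modulo $2n$. Hence a translate of $\bc$ by a multiple of $(0,2n,-2n)$ belongs to $I_r(\bu)$, and \eqref{EqProj} follows.

The set $X_i$ is non-empty and has the period $2n\le r+1$, so the sets in \eqref{EqProj} are non-empty. In particular, $I_r(\bu)\neq\emptyset$. Suppose that $I_r(\bu)=I_r(\bv)$ with $\bu\ne\bv$. By \eqref{EqProj}, the intervals $[u_i-r,u_i+r]$ and $[v_i-r,v_i+r]$ intersect and contain the same elements of $X_i$. Consequently, every $w$ with $\min(u_i,v_i)\le w<\max(u_i,v_i)$ lies in $W_i$. By (a) and Lemma~\ref{LemDist}, the vertices $\bu$ and $\bv$ are adjacent. The numbers $w_i=\min(u_i,v_i)$ now contradict (b).
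\end{proof}

\section{The proof of the lower bound}\label{SecLower}

As in \cite{chhl}, we count the codewords needed to separate the vertices of a small pattern. Our pattern is a face of the grid, that is, a $6$-cycle. The gain comes from weighting each codeword according to how it splits the face.

\subsection{The weights}

For a vertex $\bc$ and a face $F$, let $d(\bc,F)$ be the smallest distance from $\bc$ to a vertex of $F$. Define
\[
\omega(\bc,F)=
\begin{cases}
5&\text{if }d(\bc,F)=r-1,\\
3&\text{if }d(\bc,F)\in\{r-2,r\},\\
0&\text{otherwise.}
\end{cases}
\]

\subsection{The main theorem}

We need two lemmas, which are proved in Section~\ref{SubsecLowerLemmas}.

\begin{lemma}\label{LemFace}
If $C$ is $r$-identifying, then $\sum_{\bc\in C}\omega(\bc,F)\ge15$ for every face $F$.
\end{lemma}

\begin{lemma}\label{LemTotal}
For every vertex $\bc$, we have $\sum_F\omega(\bc,F)=3(5r+3+\lfloor r/2\rfloor)$.
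\end{lemma}

\begin{thm}\label{ThmLower}
Every $r$-identifying code $C$ in $G_H$ satisfies
\[
D(C)\ge\frac5{11r+6}\ \text{ if $r$ is even},\qquad
D(C)\ge\frac5{11r+5}\ \text{ if $r$ is odd}.
\]
\end{thm}
\begin{proof}
The set $Q_n$ contains $|Q_n|/2-O(n)$ faces, and a codeword giving positive weight to one of them lies in $Q_{n+r}$. Summing the weights in two ways, we get
\[
3(5r+3+\lfloor r/2\rfloor)\,|C\cap Q_{n+r}|\ge\frac{15}2|Q_n|-O(n).
\]
Dividing by $|Q_{n+r}|$ and letting $n\to\infty$ gives $D(C)\ge5/(10r+6+2\lfloor r/2\rfloor)$.
\end{proof}

\subsection{The proofs of the lemmas}\label{SubsecLowerLemmas}

View the vertices of $G_H$ as the equilateral triangles into which three families of parallel lines cut the plane, adjacent triangles sharing a side. The distance between two triangles is the number of lines separating them. Indeed, each step crosses one line, and a generic segment from one triangle to the other crosses exactly the separating lines, once each.

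A face $F$ consists of the six triangles around a point. The three lines through this point cut the plane into six sectors, and no other line separates two triangles of $F$. Let $\bv_0\in F$ lie in the same sector as a vertex $\bc$, and put $k=d(\bc,\bv_0)$. Then the distances from $\bc$ to the vertices of $F$, in cyclic order starting from $\bv_0$, are
\begin{equation}\label{EqFace}
k,\quad k+1,\quad k+2,\quad k+3,\quad k+2,\quad k+1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LemFace}]
By \eqref{EqFace}, a codeword of weight $5$ covers three consecutive vertices of $F$, a codeword of weight $3$ covers one or five, and any other codeword covers none or all. There are three ways of cutting $F$ into two paths of three vertices. Suppose that the codewords of weight $5$ realize $j$ of them. For $j=0,1,2,3$, these codewords divide $F$ into $1,2,4,6$ classes of mutually unseparated vertices, respectively.

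A codeword of weight $3$ splits off a single vertex, so it increases the number of classes by at most one. Since six classes are required, there are at least $5,4,2,0$ such codewords, respectively. The total weight is therefore at least $15,17,16,15$ in the four cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemTotal}]
Divide the sector containing $\bv_0$ into rows $t=0,1,2,\dots$, starting from its apex. Row $t$ consists of $t+1$ translates of $\bv_0$, at distance $2t$ from $\bv_0$, and of $t$ reversed triangles, at distance $2t-1$. So each sector has $\lfloor k/2\rfloor+1$ vertices at distance $k$ from $F$. This is valid for all $k\ge-1$.

The vertices of $F$ alternate in parity, so there are $3(\lfloor k/2\rfloor+1)$ vertices of each parity at distance $k$ from $F$. The translations act simply transitively on the faces, and also on the vertices of each parity. Hence each vertex is at distance $k$ from exactly $3(\lfloor k/2\rfloor+1)$ faces. The sum in question is
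\[
9\lfloor r/2\rfloor+15\lceil r/2\rceil+9(\lfloor r/2\rfloor+1)=3(5r+3+\lfloor r/2\rfloor).\qedhere
\]
\end{proof}

\section{The proof of the upper bounds}\label{SecUpper}

By Lemma~\ref{LemCriterion}, our task is to obtain suitable sets $X_1,X_2,X_3$ from few classes of codewords modulo $2n\Lambda$. This resembles the problem of finding short maximal partial transversals in the Cayley table of a cyclic group (see \cite{emw}).

\subsection{The building blocks}

For $k\ge0$, put
\[
T_k=\{(j,\,j+k,\,-2j-k)\mid -k\le j\le0\}\cup\{(j,\,j-k-1,\,k+1-2j)\mid 1\le j\le k\}.
\]
This is the classical Kotzig array with three rows. It consists of $2k+1$ vectors of $\Lambda$, and each of the three coordinates takes every value in $\{-k,\dots,k\}$ exactly once.

\subsection{The main theorem}

The next two lemmas are proved by explicit constructions in Section~\ref{SubsecUpperLemmas}.

\begin{lemma}\label{LemThree}
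Let $m$ be a positive integer with $3m\le\lceil r/2\rceil$. Assume that there is an integer $b$ coprime to $3m$ such that the residues of $br$ and $b(r+1)$ modulo $3m$ lie in $[m,2m]$. Then $D_r\le(2m+1)/(18m^2)$.
\end{lemma}

\begin{lemma}\label{LemFive}
Let $r\equiv2\pmod5$. Let $q$ be a power of two and $\lambda$ a positive integer such that $n=20q(\lambda^2+\lambda+1)\le\lceil r/2\rceil$. Then there is an $r$-identifying code of density at most
\[
\frac3{10n}\Bigl(1+\frac1{2q}\Bigr)
\]
with two linearly independent periods of length $O(q\lambda)$.
\end{lemma}

\begin{thm}\label{ThmUpper}
As $r\to\infty$, we have
\[
D_r\le\frac2{3r}+O(r^{-2}).
\]
For $r\equiv2\pmod5$, we have
\[
D_r\le\frac3{5r}+O(r^{-4/3}),
\]
and this bound is met by codes with two linearly independent periods of length $O(r^{2/3})$.
\end{thm}
\begin{proof}
Write $r=6m+e$ with $2\le e\le7$. Any integer $b$ coprime to $3m$ with $m/e\le b\le2m/(e+1)$ satisfies the assumption of Lemma~\ref{LemThree}. This interval has length at least $3m/28$. By inclusion and exclusion, it contains at least $\varphi(3m)/28-2^{\nu}$ integers coprime to $3m$, where $\varphi$ is Euler's function and $\nu$ is the number of primes dividing $3m$. Since $\varphi(3m)/2^\nu\to\infty$, a suitable $b$ exists for all large $r$. The first claim follows.

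For the second claim, choose a power of two with $r^{1/3}\le q<2r^{1/3}$, and the largest $\lambda$ allowed in Lemma~\ref{LemFive}. Then $\lambda$ has the order $r^{1/3}$, and $n=(r/2)(1+O(r^{-1/3}))$.
\end{proof}

\subsection{The proofs of the lemmas}\label{SubsecUpperLemmas}

\begin{proof}[Proof of Lemma~\ref{LemThree}]
Put $n=3m$. Let $h=r/2$ if $r$ is even, and $h=-(r+1)/2$ if $r$ is odd. Choose $k\in\{0,\dots,m-1\}$ such that
\begin{equation}\label{EqTarget}
bh\equiv-3k-1,\ -3k-2\ \text{ or }\ -3k-3\pmod n.
\end{equation}
Define
\[
\Gamma=T_k\ \cup\ \bigl(T_{m-k-1}+(m,m,-2m)\bigr)\ \cup\ \{(-k-1,k+1,0)\}
\]
and
\[
C=\{2\ba\mid\ba\in\Lambda,\ b\ba\in\Gamma+n\Lambda\}.
\]
Multiplication by $b$ permutes $\Lambda/n\Lambda$ and $|\Gamma|\le2m+1$. Hence $C+2n\Lambda=C$ and $D(C)\le(2m+1)/(2n^2)$.

In each coordinate, the first two parts of $\Gamma$ take the values $-k,\dots,2m-k-1$ modulo $n$. So if $2a\notin X_i$, then $ba$ is congruent modulo $n$ to an element of
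\[
U=\{2m-k,\dots,3m-k-1\}.
\]
When $i=1$, the last vector of $\Gamma$ excludes the value $3m-k-1$ as well. Moreover, \eqref{EqW} shows, for either parity of $r$, that every even element of $W_i$ has the form $2(a+h)$ and every odd element has the form $2(a-h)-1$, where $2a\notin X_i$. We now check the conditions of Lemma~\ref{LemCriterion}.

Suppose that $2(a+h)$ and $2(a'-h)-1$ are consecutive integers in $W_i$. Then $a'-a$ equals $2h$ or $2h+1$, so $|a'-a|\in\{r,r+1\}$. Thus the residue of $b(a'-a)$ modulo $3m$ lies in $[m,2m]$. This is impossible, since two elements of $U$ differ by at most $m-1$. Hence (a) holds.

Suppose that (b) fails. Then the corresponding integers $a_i$, with $2a_i\notin X_i$, satisfy $a_1+a_2+a_3=h$. So $bh$ is congruent modulo $n$ to an integer in $[6m-3k,\,9m-3k-4]$. This interval misses the three residues in \eqref{EqTarget}, a contradiction.
\end{proof}

\begin{example}
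The last vector of $\Gamma$ is needed only in the third case of \eqref{EqTarget}. For $r=20$, take $m=3$ and $b=2$. Then $bh=20\equiv-7\pmod9$, which is the first case with $k=2$. So $\Gamma=T_2\cup\{(3,3,-6)\}$ gives a $20$-identifying code of density $1/27\approx0.0370$. The code of \cite{stanton} has density $103/2520\approx0.0409$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{LemFive}]
Put $N=2r+1$, an odd multiple of $5$, and let $\epsilon\in\{0,1\}$ be the parity of $r+1$. For each $\ba\in T_q$, consider the triples
\begin{gather}
(2,-1,-1)+N\bigl(2\ba+(0,\,2q+1,\,-2q-1)\bigr),\label{EqEven}\\
(2+N,\,-r-2,\,-r-2)+N\bigl(2\ba+(4q,\,\epsilon,\,-4q-\epsilon)\bigr).\label{EqOdd}
\end{gather}
The first is an even vertex and the second is an odd vertex. Let $\Gamma$ consist of these vertices and their images under cyclic shifts of the coordinates, so that $|\Gamma|\le6(2q+1)$.

Let $\Lambda'$ be the lattice generated by $(1,\lambda,-1-\lambda)$ and $(\lambda,-1-\lambda,1)$. It also contains $(-1-\lambda,1,\lambda)$, so its projection to each coordinate is $\Z$. Its index in $\Lambda$ is $\ell=\lambda^2+\lambda+1$, whence $\ell\Lambda\subseteq\Lambda'$. Define
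\[
C=\Gamma+40q\Lambda'.
\]
This code has the required periods, satisfies $C+2n\Lambda=C$, and has density at most
\[
\frac{6(2q+1)}{2(20q)^2\ell}=\frac3{10n}\Bigl(1+\frac1{2q}\Bigr).
\]

The three sets $X_i$ coincide. Their common value $X$ consists of the integers congruent modulo $40q$ to some coordinate of a triple \eqref{EqEven} or \eqref{EqOdd}. We claim that
\begin{equation}\label{EqPairs}
x\equiv1,2\text{ or }4\pmod5\quad\Longrightarrow\quad x\in X\ \text{ or }\ x+N\in X.
\end{equation}
Since $\gcd(N,40q)=5$, every $x\equiv x_0\pmod5$ can be written as $x\equiv x_0+Ny\pmod{40q}$, with $y$ unique modulo $8q$. Adding $N$ to $x$ adds $1$ to $y$. There are three cases.
\begin{itemize}
\item For $x\equiv4\pmod 5$, take $x_0=-1$. The last two coordinates of \eqref{EqEven} give the odd $y$ in $[1,4q+1]$ and $[-4q-1,-1]$, hence all odd residues modulo $8q$.
\item For $x\equiv1\pmod 5$, take $x_0=-r-2$. The last two coordinates of \eqref{EqOdd} give the $y$ of parity $\epsilon$ in $[-2q+\epsilon,2q+\epsilon]$ and $[-6q-\epsilon,-2q-\epsilon]$, hence all residues of this parity.
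\item For $x\equiv2\pmod 5$, take $x_0=2$. The first coordinates of \eqref{EqEven} and \eqref{EqOdd} give the even $y$ in $[-2q,2q]$ and the odd $y$ in $[2q+1,6q+1]$.
\end{itemize}
In each case, at least one of any two consecutive residues modulo $8q$ is obtained. This proves \eqref{EqPairs}.

Let $w\in W_i$. Applying \eqref{EqPairs} to $x=w-r$, we see that $w\equiv0$ or $2\pmod5$. No two such integers are consecutive. A sum of three of them is congruent to $0$, $1$, $2$ or $4$ modulo $5$, so it is not $-2$. By Lemma~\ref{LemCriterion}, the code is $r$-identifying.
\end{proof}

\section{The optimal bound for codes with short periods}\label{SecShort}

The constant $3/5$ is the complement of the threshold $2/5$ familiar from the theory of sum-free sets. To show that it is optimal for codes with short periods, we use the following theorem of Lev and Smeliansky \cite{ls}.

\begin{thm}[\cite{ls}]\label{ThmLS}
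Let $P$ and $Q$ be finite sets of integers with at least two elements each. Assume that $\ell=\max P-\min P\ge\max Q-\min Q$ and $\gcd(P-\min P)=1$. Then
\[
|P+Q|\ge\min\{\ell+|Q|,\ |P|+2|Q|-3\}.
\]
\end{thm}

\begin{thm}\label{ThmShort}
Let $r$ tend to infinity through any set of positive integers, and let $C_r$ be an $r$-identifying code in $G_H$ with two linearly independent periods of length $o(r)$. Then
\[
\liminf r\,D(C_r)\ge\frac35.
\]
Along $r\equiv2\pmod5$, there are such codes with $r\,D(C_r)\to3/5$.
\end{thm}
\begin{proof}
The second claim follows from the first and Theorem~\ref{ThmUpper}. To prove the first, suppose that $rD(C_r)\le p<3/5$ for infinitely many $r$, and consider only these $r$. Fix $\delta>0$ such that $\alpha=1-p(1+6\delta)>2/5$. Put $M=\lfloor\delta r\rfloor$ and $L=2M+1$.

Let $C'=C_r\cap B_{r+L}((0,0,0))$, and define $W_i=W_i(C')$ by \eqref{EqW}. Two distinct vertices $\bu,\bv\in B_L((0,0,0))$ are separated by a codeword of $C'$. Hence, by Lemma~\ref{LemDist},
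\begin{equation}\label{EqNec}
\text{there are $i$ and $w\notin W_i$ with }\min(u_i,v_i)\le w<\max(u_i,v_i).
\end{equation}
Consider the six sets of integers
\[
A_i=\{a\in[-M,M]\mid2a\in W_i\},\qquad B_i=\{a\in[-M,M]\mid2a-1\in W_i\}.
\]
Applying \eqref{EqNec} to an even vertex $2\ba$ and its neighbours, we obtain
\begin{equation}\label{EqSumFree}
0\notin A_i+B_j+B_k\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
We derive a contradiction in three steps.

\medskip

1) \emph{Each of the six sets has at least $\alpha\ell-o(r)$ elements in every interval $J\subseteq[-M,M]$ of length $\ell$, uniformly in $J$.}

Consider $A_1$. For each integer $a\in J\setminus A_1$, there is a codeword $\bc\in C'$ with $c_1=2a-r$ or $c_1=2a+r+1$. Recall that $|c_2|,|c_3|\le r+L$ and $c_1+c_2+c_3\in\{0,-1\}$. This gives $-2L-1\le c_2\le r+L$ in the first case, and $-r-L\le c_2\le2L+1$ in the second. So in each case the point $(c_1,c_2)$ lies in a fixed rectangle of size $2\ell\times(r+3L+1)$. One case involves only even codewords and the other only odd ones.

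Let $D^0$ and $D^1$ be the densities of the sets of even and odd codewords, so that $D^0+D^1\le p/r$. In the plane of the first two coordinates, there is one vertex per two units of area. Tile this plane by period parallelograms of $C_r$ of diameter $o(r)$. The tiles meeting one of our rectangles have total area $2\ell(r+3L+1)+o(r^2)$. Therefore the number of integers in $J\setminus A_1$ is at most
\[
(D^0+D^1)\bigl(\ell(r+3L+1)+o(r^2)\bigr)\le p(1+6\delta)\ell+o(r).
\]
The same computation with $2a-1$ in place of $2a$ applies to $B_1$, and the other coordinates are symmetric.

\medskip

2) \emph{For large $r$ and each of the six sets $Y$, all elements of $P=Y\cap[-M/4,M/4]$ have the same parity.}

By \eqref{EqSumFree}, there are sets $Y'$ and $Y''$ among the six with $0\notin Y+Y'+Y''$. Put $Q=Y'\cap[\min P,\max P]$ and $\ell=\max P-\min P$. By the first step, $\ell=M/2-o(r)$ and $|P|,|Q|\ge\alpha\ell-o(r)$. The set $P+Q$ avoids $-Y''$ and lies in a subinterval of $[-M,M]$ of length $2\ell$. Thus
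\[
|P+Q|\le2(1-\alpha)\ell+o(r).
\]
Let $g=\gcd(P-\min P)$. If $g=1$, then Theorem~\ref{ThmLS} gives
\[
|P+Q|\ge\min\{1+\alpha,3\alpha\}\ell-o(r).
\]
These estimates are incompatible, because $2(1-\alpha)<6/5<\min\{1+\alpha,3\alpha\}$. Also $g\ge3$ is impossible, because $\alpha>1/3$. Hence $g=2$.

\medskip

3) \emph{Two vertices at distance $2$ are not separated.}

Inside $[-M/4,M/4]$, each of the sets $A_i$ and $B_i$ fills at least four fifths of one parity class, by the first two steps. So, for large $r$, the set $A_i$ meets $B_i$ or $B_i-1$. In either case there is an integer $w_i$ with $|w_i|\le M/2+1$ and $w_i,w_i+1\in W_i$.

Two of the numbers $w_1,w_2,w_3$ have the same parity, say $w_1$ and $w_2$. Let $z=-w_1-w_2-2$ if they are even, and $z=-w_1-w_2-3$ if they are odd. Then $(w_1,w_2+2,z)$ and $(w_1+2,w_2,z)$ are distinct vertices of $B_L((0,0,0))$ that violate \eqref{EqNec}. This contradiction completes the proof.
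\end{proof}

The periods were used only in the first step, to ensure that the codewords of each parity are evenly spread. For arbitrary codes, our results give
\[
\frac5{11}\le\liminf_{r\to\infty}rD_r\le\frac35,\qquad\limsup_{r\to\infty}rD_r\le\frac23.
\]
We do not know whether unevenly spread codes can go below $3/5$, or whether $rD_r$ converges.

\end{document}
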